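\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\frsp}{\mathfrak{sp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}
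\DeclareMathOperator{\divg}{div}

\begin{document}

\title[Linearly compact triple supersystems]{Linearly compact Freudenthal-Kantor triple supersystems and structurable superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The infinite-dimensional $K$-simple linearly compact Freudenthal-Kantor triple supersystems over $\bC$ whose operators $K(x,y)$ do not all vanish are classified up to isomorphism. They are attached to the Lie superalgebras of the series $W$, $S$, $H$, $K$, and to $E(1,6)$, $E(3,6)$ and $E(3,8)$. The purely odd case gives the corresponding classification of the ordinary $(\pm1,-1)$ Freudenthal-Kantor triple systems. As a further consequence, the infinite-dimensional simple linearly compact structurable superalgebras which are not Jordan superalgebras are shown to form four series and one exceptional superalgebra.
\end{abstract}

\maketitle

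\section{Introduction}

Let $\epsilon,\delta\in\{1,-1\}$. For a triple system $(U,xyz)$ write
\[
L(x,y)z=xyz,\qquad K(x,y)z=xzy-\delta yzx.
\]
Following Yamaguti and Ono \cite{YO}, $U$ is called an \emph{$(\epsilon,\delta)$ Freudenthal-Kantor triple system} in case it satisfies the identities
\begin{gather*}
[L(u,v),L(x,y)]=L(uvx,y)+\epsilon L(x,vuy),\\
K(K(u,v)x,y)=L(y,x)K(u,v)-\epsilon K(u,v)L(x,y).
\end{gather*}
The choice $(\epsilon,\delta)=(-1,1)$ gives the \emph{Kantor triple systems} \cite{Kantor}. These systems coordinatize $5$-graded Lie algebras if $\delta=1$, and consistently $5$-graded Lie superalgebras if $\delta=-1$.

Both values of $\delta$ are particular cases of a single notion. An \emph{$\epsilon$ Freudenthal-Kantor triple supersystem}, or \emph{$\epsilon$-supersystem} for short, is a superspace $U=U_{\bar0}\oplus U_{\bar1}$ with an even triple product whose Grassmann envelope is an $(\epsilon,1)$ Freudenthal-Kantor triple system. By the rule of signs, the purely even $\epsilon$-supersystems are the $(\epsilon,1)$ systems, and the purely odd ones are the $(-\epsilon,-1)$ systems. We call $U$ \emph{proper} if its operators $K(x,y)$ are not all zero.

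A \emph{structurable superalgebra} is a unital superalgebra with superinvolution whose Grassmann envelope is a structurable algebra in the sense of Allison \cite{Allison}. It is a $(-1)$-supersystem under the product given on the envelope by
\begin{equation}\label{eq:V}
\{xyz\}=(x\bar y)z+(z\bar y)x-(z\bar x)y.
\end{equation}
Those with trivial superinvolution are the unital Jordan superalgebras.

Kac classified the infinite-dimensional simple linearly compact Lie superalgebras in \cite{Kac}. From this, Cantarini and Kac obtained the simple linearly compact Jordan superalgebras \cite{CKJordan} and $N=6$ $3$-algebras \cite{CKN6}, which correspond to $3$-gradings. For $5$-gradings, Cantarini, Ricciardo and Santi \cite{CRS} classified the $K$-simple linearly compact Kantor triple systems (see Definition \ref{df:simple}), and proved that all of them are finite-dimensional. They left for future work the parallel problem for the $N=5$ $3$-algebras, which are related to $5$-graded Lie superalgebras \cite{KP}, and they predicted that infinite-dimensional examples would occur there. As for simple structurable superalgebras, the classification results of Faulkner \cite{Faulkner10} and of Pozhidaev and Shestakov \cite{PS} concern finite dimension.

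Here the infinite-dimensional problem will be solved for both signs and arbitrary parity. Theorem \ref{th:main} lists, without repetitions, all the infinite-dimensional proper $K$-simple linearly compact $\epsilon$-supersystems. The number of them attached to each Lie superalgebra is, for either value of $\epsilon$, as follows:
\[
\begin{array}{l|l}
\text{Lie superalgebra}&\text{number of supersystems}\\ \hline
W(m,n),\ n\ge2&(m+1)(n-1)\\
S(m,n),\ n\ge 2,\ (m,n)\ne(1,2)&(m+1)(n-1)\\
H(2k,n),\ K(2k+1,n),\ n\ge5\text{ odd}&(k+1)(n-3)\\
H(2k,n),\ K(2k+1,n),\ n\ge4\text{ even}&(k+1)(n-3)+1\\
S(1,2)&2\text{ if }\epsilon=1,\quad 3\text{ if }\epsilon=-1\\
E(1,6)&4\\
E(3,6),\ E(3,8)&2
\end{array}
\]
No other Lie superalgebra occurs. The ordinary $(\pm1,-1)$ systems are singled out in Corollary \ref{co:odd}, which confirms the existence of infinite-dimensional examples. The structurable superalgebras are classified in Theorem \ref{th:structurable}. Finite-dimensional supersystems are not considered.

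The passage to graded Lie superalgebras follows the plan of \cite{Kantor,CKJordan,CRS}. The grading and the automorphism that reverses it are then viewed together as an action of a reductive group, and this action is linearized. The proof depends on Kac's classification and on the description of the automorphism groups in \cite{CKAut}. What is needed from them is stated in Section \ref{se:gradings}.

The ground field is $\bC$. A space is \emph{linearly compact} if it is a topological product of finite-dimensional discrete spaces. All products, involutions and homomorphisms are assumed to be continuous and even. Multilinear formulas are written for the Grassmann envelope, so that the usual signs are understood.

\section{Triple supersystems and $5$-graded Lie superalgebras}

Fix $\epsilon$ and put $\nu=-\epsilon$.

\begin{definition}[cf.\ \cite{CRS}]\label{df:simple}
A \emph{$K$-ideal} of a linearly compact $\epsilon$-supersystem $U$ is a closed subsuperspace $I$ such that $UUI+IUU\subseteq I$. We say that $U$ is \emph{$K$-simple} if $UUU\ne0$ and its only $K$-ideals are $0$ and $U$.
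\end{definition}

\begin{definition}
A \emph{reversed grading} of sign $\nu$ on a linearly compact Lie superalgebra $\frg$ consists of a grading $\frg=\frg_{-2}\oplus\dots\oplus\frg_2$ by closed subsuperspaces and of an automorphism $\sigma$ such that
\[
\sigma(\frg_i)=\frg_{-i},\qquad \sigma^2\vert_{\frg_i}=\nu^i\id.
\]
It is \emph{proper} if $\frg_1\ne0$ and $\frg_2\ne0$.
\end{definition}

We recall two constructions (see \cite{YO} and \cite[\S4]{EKO}). Only multilinear identities are involved, so they apply to superspaces through Grassmann envelopes.

If $U$ is an $\epsilon$-supersystem, then $T=U\oplus U$ is a Lie triple supersystem, in which the operator $[t_1,t_2,\cdot\,]$, for $t_i=(a_i,b_i)$, is
\begin{equation}\label{eq:LTS}
\begin{pmatrix}
L(a_1,b_2)-L(a_2,b_1)&K(a_1,a_2)\\
-\epsilon K(b_1,b_2)&\epsilon L(b_2,a_1)-\epsilon L(b_1,a_2)
\end{pmatrix}.
\end{equation}
The map $\sigma(a,b)=(\nu b,a)$ is an automorphism of $T$.

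In the other direction, a reversed grading of sign $\nu$ makes $\frg_1$ an $\epsilon$-supersystem under
\begin{equation}\label{eq:product}
xyz=[[x,\sigma(y)],z].
\end{equation}
The map $(a,b)\mapsto a+\sigma(b)$ identifies its Lie triple supersystem $T$ with $\frg_1\oplus\frg_{-1}$.

The next result adapts \cite[\S2]{CRS} to our setting.

\begin{proposition}\label{pr:correspondence}
Formula \eqref{eq:product} gives a bijection between the isomorphism classes of simple linearly compact Lie superalgebras $\frg$ with a reversed grading of sign $\nu$ such that $\frg_1\ne0$, and the isomorphism classes of $K$-simple linearly compact $\epsilon$-supersystems $U$. Moreover, $U$ is proper if and only if the grading is proper, and $U$ is finite-dimensional if and only if $\frg$ is.
\end{proposition}

\begin{proof}
Let $U$ be a linearly compact $\epsilon$-supersystem. For any open subspace $W$ of $T$ there is an open subspace $W'$ such that the product $T^3\to T/W$ factors through $(T/W')^3$. Indeed, it vanishes on $W_1^3$ for some open $W_1$. Since $W_1$ has finite codimension, the assertion follows by induction on the number of arguments.

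Let $E$ be the closure of the span of the operators \eqref{eq:LTS}, for the topology with basic neighborhoods $\{\varphi:\varphi(T)\subseteq W\}$. Then $E(W')\subseteq W$, and $E$ is the inverse limit of its images in the finite-dimensional spaces $\Hom(T/W',T/W)$. Thus $E$ is linearly compact, and its bracket and its action on $T$ are continuous. We obtain a linearly compact Lie superalgebra $\frg(U)=E\oplus T$. It has a reversed grading: the two copies of $U$ have degrees $1$ and $-1$, the blocks in \eqref{eq:LTS} have degrees $0,\pm2$, and $\sigma$ acts on $E$ by conjugation. Formula \eqref{eq:product} recovers $U$, and isomorphisms of supersystems extend to these Lie superalgebras.

Suppose that $U$ is $K$-simple, and let $I\ne0$ be a closed graded ideal of $\frg=\frg(U)$. Both $I_1$ and $\sigma(I_{-1})$ are $K$-ideals, and they are not both zero, as $E$ acts faithfully on $T$. By symmetry assume $I_1=\frg_1$. Then $I$ contains $\frg_0$, and hence $[\frg_0,\frg_{-1}]\ne0$. So $I_{-1}=\frg_{-1}$ and $I=\frg$. Now let $I\neq0$ be any closed ideal. The projections onto $\frg_i$ of the spaces $I\cap\bigoplus_{j\le i}\frg_j$ are closed, by linear compactness, and their sum is a nonzero graded ideal. All these projections are therefore surjective, and induction on $i$ gives $I=\frg$. Thus $\frg$ is simple.

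Conversely, let $\frg$ be simple, with a reversed grading such that $U=\frg_1\ne0$. Put $T=\frg_1\oplus\frg_{-1}$ and $E=\frg_{-2}\oplus\frg_0\oplus\frg_2$. The closure of $T+[T,T]$ and the centralizer of $T$ in $E$ are closed ideals. Hence $[T,T]$ is dense in $E$, and $E$ acts faithfully on $T$. A continuous injection of a linearly compact space is a closed embedding, so $\frg\cong\frg(U)$. In particular $UUU\ne0$.

Let $I$ be a $K$-ideal of $U$, so that $[\frg_0,I]\subseteq I$ and $[[I,\frg_{-1}],\frg_1]\subseteq I$. By the Poincar\'e-Birkhoff-Witt theorem, the ideal generated by $I$ is obtained by applying to $I$ first elements of positive degree, and then elements of negative degree. Its component of degree one is
\[
I+[\frg_{-1},[\frg_1,I]]\subseteq I+[\frg_0,I]+[\frg_1,[\frg_{-1},I]]=I.
\]
Its closure has the same component of degree one, so $I=0$ or $I=U$.

The last two assertions are immediate from the construction of $\frg(U)$.
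\end{proof}

\section{Reversed gradings on simple linearly compact Lie superalgebras}\label{se:gradings}

In this section $\frg$ is an infinite-dimensional simple linearly compact Lie superalgebra. We use the following facts from \cite{Kac} and \cite[\S\S1--4 and Table 1]{CKAut}. For the models of the individual superalgebras see also \cite{ChengKac,CKPrim}.

The topology of $\frg$ is defined by a filtration which is invariant under $\Aut\frg$. The associated graded superalgebra $\frp=\bigoplus_{j\ge-d}\frp_j$ has finite-dimensional components. It is transitive: $\frp_{-1}$ generates the negative part, and no nonzero element of nonnegative degree centralizes $\frp_{-1}$. The image $G$ of $\Aut\frg$ in $\Aut\frp$ acts faithfully on $\frp_{-1}$. Up to isomorphism, $\frg$ belongs to one of three classes.

\smallskip
\noindent\textbf{Class I.} Here $\frg=\prod_j\frp_j$, and $G$ is the group of automorphisms of $\frg$ preserving every $\frp_j$. It is given by the following table:
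\[
\begin{array}{l|l|l}
\frg&\frp_{-1}&G\\ \hline
W(m,n),\ S(m,n)&\bC^{m|n}&\GL_m\times\GL_n\\
H(2k,n),\ K(2k+1,n)&\bC^{2k|n}&\bC^\times\cdot(\mathrm{Sp}_{2k}\times\mathrm{O}_n)\\
E(1,6)&\bC^{0|6}&\bC^\times\cdot\mathrm{SO}_6\\
E(3,6),\ E(3,8)&\bC^2\otimes\bC^3\ \text{(odd)}&\GL_2\otimes\GL_3\\
S(1,2)&\bC^2\otimes\bC^2\ \text{(odd)}&\GL_2\otimes\GL_2
\end{array}
\]
In the first line $m\geq 1$, and $S(1,2)$ and $W(1,1)\cong K(1,2)$ are omitted. In the second line $k\geq1$ for $H$, and $K(1,0)\cong W(1,0)$ is omitted. In that line $G$ is the group of similitudes of a form which is symplectic on the even part and symmetric on the odd part. The superalgebra $E(1,6)$ is a graded subalgebra of $K(1,6)$ with the same components of degree at most zero.

In the last two lines, the first tensor factor is the natural module for an ideal $\frsl_2$ of $\frp_0$. Under this $\frsl_2$, the even part of $\frp$ is a sum of trivial and adjoint modules, and the odd part is a sum of natural modules. For $S(1,2)$, the second factor $\SL_2$ acts trivially on the even part, and $\frp_j\cong\bC^2\otimes\bC^2$ as a module for $\SL_2\times\SL_2$ for every odd $j\ge-1$.

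\smallskip
\noindent\textbf{Class II.} These are $HO(m,m)$ ($m\ge3$), $SHO(m,m)$ ($m\ge4$), $KO(m,m+1)$ ($m\ge2$), $SKO(m,m+1;\beta)$ ($m\ge2$, with $\beta\ne0,1$ if $m=2$), $SHO^\sim(m,m)$ ($m\ge4$ even), $SKO^\sim(m,m+1)$ ($m\ge3$ odd), $E(4,4)$ (with $m=4$) and $E(5,10)$ (with $m=5$). The even part of $\frp_0$ has an ideal $\frsl_m$ which acts irreducibly on each nonzero parity component of $\frp_{-1}$.

\smallskip
\noindent\textbf{Class III.} These are $SHO(3,3)$ and $SKO(2,3;1)$. Their even parts are $S(3,0)$ and $W(2,0)$, respectively.

\smallskip
In classes I and II the even part of $\frp_0$ is reductive. If there is more than one even indeterminate, denote by $\frs$ its simple ideal acting linearly on these indeterminates. This is $\frsp_{2k}$ for $H$ and $K$, it is $\frsl_3$ for $E(3,6)$ and $E(3,8)$, and it is $\frsl_m$ otherwise. The set of weights of $\frs$ on $\frp$ is infinite. This is seen from the vector fields $x_1^r\partial/\partial x_2$, $r\ge1$, or from the generating functions $p_1^r$ (for $H$ and $K$) and $x_1^r\xi_2$ (for the odd series).

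A reversed grading defines automorphisms $\lambda(t)$, $t\in\bC^\times$, by $\lambda(t)\vert_{\frg_i}=t^i\id$. They satisfy
\begin{equation}\label{eq:N}
\sigma\lambda(t)\sigma^{-1}=\lambda(t^{-1}),\qquad \sigma^2=\lambda(\nu).
\end{equation}
They also act on $\frp$, and the eigenvectors with eigenvalue $t^i$ will be said to have \emph{$\lambda$-degree} $i$. Two consequences will be used repeatedly. If $\lambda$ acts by scalars on a $\sigma$-stable subspace, then it acts trivially there. If $\lambda$ is trivial on $\frp_{-1}$, then it is trivial on $\frp$ and hence, being diagonalizable, on $\frg$.

\begin{lemma}\label{le:centralizes}
For any reversed grading, $\lambda$ centralizes $\frs$. For the superalgebras in the first two lines of the table, $\lambda$ is trivial on the even part of $\frp_{-1}$.
\end{lemma}

\begin{proof}
The connected group $\lambda(\bC^\times)$ preserves $\frs$. If it acts nontrivially, there is an element $0\ne x\in\frs$ of nonzero $\lambda$-degree, and then $(\ad x)^5=0$ on $\frp$. Include $x$ in an $\frsl_2$-triple of $\frs$, with semisimple element $h$. The eigenvalues of $h$ on $\frp$ are integers of absolute value at most $4$. The same holds for the conjugates of $h$ under the Weyl group, and these span a Cartan subalgebra, because $\frs$ is simple. So $\frs$ has finitely many weights on $\frp$, a contradiction.

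In the first two lines, the even part of $\frp_{-1}$ is either irreducible under $\frs$ or of dimension at most one. Therefore $\lambda$ acts on it by scalars, and hence trivially.
\end{proof}

\begin{lemma}\label{le:classI}
If $\frg$ has a proper reversed grading, then it is in class I.
\end{lemma}

\begin{proof}
In class II, Lemma \ref{le:centralizes} and Schur's lemma show that $\lambda$ acts by scalars on each parity component of $\frp_{-1}$. So $\lambda$ is trivial.

In class III, the reversed grading restricts to $\frg_{\bar0}$, where it is trivial by Lemma \ref{le:centralizes} applied to $S(3,0)$ or $W(2,0)$. Hence $\frg_1$ and $\frg_2$ are purely odd. But the even space $[\frg_1,\frg_1]$ is dense in $\frg_2$, by the proof of Proposition \ref{pr:correspondence}. Thus $\frg_2=0$.
\end{proof}

Call an action of an algebraic group by automorphisms of $\frg$ \emph{rational} if it is rational on the quotient of $\frg$ by each term of the filtration. The following is the usual linearization argument for reductive groups.

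\begin{lemma}\label{le:linear}
Let $\frg$ be in class I, and let $R$ be a reductive algebraic group, not necessarily connected. Any rational action $\rho:R\to\Aut\frg$ is conjugate to an action with values in $G$. Two actions with values in $G$ are conjugate under $\Aut\frg$ if and only if they are conjugate under $G$.
\end{lemma}

\begin{proof}
Let $\rho_0:R\to G\subseteq\Aut\frg$ be the associated graded action. Suppose that, for some $j\ge1$,
\[
\rho(r)\rho_0(r)^{-1}=\id+c(r)+\cdots\qquad(r\in R),
\]
where $c(r)$ maps each $\frp_i$ into $\frp_{i+j}$, and the omitted terms raise the index by more than $j$. This holds for $j=1$.

Then $c(r)$ lies in the space $D_j$ of even derivations of $\frp$ of degree $j$. By transitivity, $D_j$ embeds in $\Hom(\frp_{-1},\frp_{j-1})$, so it is a finite-dimensional rational $R$-module via $\rho_0$. The map $c$ is a regular $1$-cocycle. Since $R$ is reductive, $c(r)=d_j-r\cdot d_j$ for some $d_j\in D_j$. Replacing $\rho$ by $\exp(-d_j)\rho\exp(d_j)$ increases $j$. The product $\exp(d_1)\exp(d_2)\cdots$ converges to an automorphism that conjugates $\rho$ to $\rho_0$.

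For the last assertion, apply the projection $\Aut\frg\to G$.
\end{proof}

\section{Infinite-dimensional $K$-simple triple supersystems}

Let $\frg$ be in class I. For $W(m,n)$ and $S(m,n)\neq S(1,2)$, let $X=\frp_{-1}^*$ be the span of the indeterminates. In the other cases let $X=\frp_{-1}$. A pair $(\lambda,\sigma)$ in $G$ is determined by its action on $X$. We write $X_i$ for the subspace of $\lambda$-degree $i$, and put
\[
J=\begin{pmatrix}0&\nu\\1&0\end{pmatrix}.
\]

\begin{example}\label{ex:list}
Consider the following pairs $(\lambda,\sigma)$.

\smallskip
(a) Let $\frg=W(m,n)$ or $\frg=S(m,n)\ne S(1,2)$, with $n\ge2$. Two odd indeterminates $\xi,\eta$ have $\lambda$-degrees $1,-1$, and all the others have $\lambda$-degree $0$. Put $\sigma(\xi)=\eta$ and $\sigma(\eta)=\nu\xi$. Among the remaining indeterminates, $\sigma$ changes the sign of $a$ even ones and $b$ odd ones, and fixes the rest. Here $0\le a\le m$ and $0\le b\le n-2$.

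\smallskip
(b) Let $\frg=H(2k,n)$ or $K(2k+1,n)$, with $n\ge4$. The spaces $X_1=\langle\xi_1,\xi_2\rangle$ and $X_{-1}=\langle\eta_1,\eta_2\rangle$ are odd and totally isotropic, with $(\xi_i,\eta_j)=\delta_{ij}$, and $X_0=(X_1\oplus X_{-1})^\perp$. The map $\sigma$ is a similitude with multiplier $c=\pm1$. On $X_1$ it is given by
\[
\begin{cases}
\sigma(\xi_1)=\eta_1,\quad \sigma(\xi_2)=\eta_2&\text{if }c\nu=1,\\
\sigma(\xi_1)=\eta_2,\quad \sigma(\xi_2)=-\eta_1&\text{if }c\nu=-1,
\end{cases}
\]
and on $X_{-1}$ it is determined by $\sigma^2\vert_{X_1}=\nu\,\id$. On $X_0$ there are two possibilities:
\begin{itemize}
\item $c=1$, and $\sigma$ is $-\id$ on a nondegenerate subspace of dimension $(2a|b)$ and $\id$ on its orthogonal complement, where $0\le a\le k$ and $0\le b\le n-4$;
\item $c=-1$, $n$ is even, and $\sigma$ is $\id$ and $-\id$ on two complementary totally isotropic subsuperspaces.
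\end{itemize}

\smallskip
(c) Let $\frg=E(1,6)$, and grade $X$ as in (b). On the two isotropic lines of $X_0$, the map $\sigma$ acts by an ordered pair of signs $(s_1,s_2)$. On $X_{\pm1}$ it acts as in (b), with $c=s_1s_2$.

\smallskip
(d) Let $\frg=E(3,6)$, $E(3,8)$ or $S(1,2)$. Put $\lambda(t)=\diag(t,t^{-1})\otimes\id$ and $\sigma=J\otimes D$, where $D$ is either the identity or $\diag(1,\dots,1,-1)$.

\smallskip
(e) Let $\frg=S(1,2)$ and $\nu=1$. The $\lambda$-degrees are the eigenvalues of
\[
\diag(\tfrac12,-\tfrac12)\otimes\id+\id\otimes\diag(\tfrac32,-\tfrac32),
\]
and $\sigma=J\otimes J$. \qed
\end{example}

\begin{lemma}\label{le:lambda}
Up to conjugation in $G$, the homomorphisms $\lambda:\bC^\times\to G$ that come from proper reversed gradings with $\sigma\in G$ are among those in Example \ref{ex:list}. Each of the latter defines a $5$-grading with $\frg_1\ne0$ and $\frg_2\ne0$.
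\end{lemma}

\begin{proof}
By \eqref{eq:N}, $X_i$ and $X_{-i}$ have the same dimension, and every character of $G$ is trivial on $\lambda$. In particular, $\lambda$ has multiplier $1$ for $H$, $K$ and $E(1,6)$.

Consider first the four series, with $S(1,2)$ excluded. The even indeterminates have $\lambda$-degree zero, by Lemma \ref{le:centralizes} and, for the contact variable, by the remark on the multiplier. Choose homogeneous odd indeterminates. Let $\xi_1,\dots,\xi_r$ be those of positive $\lambda$-degrees $d_1\ge\dots\ge d_r$, with $r\geq1$, and let $\eta_1$ have $\lambda$-degree $-d_1$.

For $W(m,n)$ and $S(m,n)$, the largest $\lambda$-degree in $\frg$ is $2d_1+d_2+\dots+d_r$. It is attained by $\xi_1\cdots\xi_r\,\partial/\partial\eta_1$, which lies in $S(m,n)$. It equals $2$ exactly when $r=d_1=1$, and then $\partial/\partial\eta_1\in\frg_1$. This is (a).

For $H$ and $K$, the largest $\lambda$-degree is $d_1+\dots+d_r$, attained by the function $\xi_1\cdots\xi_r$. It equals $2$, with $\frg_1\ne0$, exactly when $r=2$ and $d_1=d_2=1$. By Witt's theorem, this is (b).

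For $E(1,6)$, write the $\lambda$-degrees on $X$ as $\pm d_1,\pm d_2,\pm d_3$, with $d_1\ge d_2\ge d_3\ge0$. If $d_3>0$, then $\sigma$ interchanges two complementary maximal isotropic subspaces of $\bC^6$. These belong to different families, and $G$ is connected, so this is impossible. Hence $d_3=0$. The largest $\lambda$-degree in $K(1,6)$ is then $d_1+d_2$, and it is attained in $\frso_6\subseteq E(1,6)$. So $d_1=d_2=1$. As $X_0\ne0$, Witt's theorem gives a single class under $\mathrm{SO}_6$. This is (c).

For $E(3,6)$ and $E(3,8)$, Lemma \ref{le:centralizes} shows that $\lambda(t)$ is conjugate to $\diag(t^d,t^{-d})\otimes\id$, with $d\geq0$. The $\lambda$-degrees in $\frg$ are $0,\pm d,\pm2d$, so $d=1$.

For $S(1,2)$, we may assume that the $\lambda$-degrees on $X$ are the eigenvalues of $\diag(\alpha,-\alpha)\otimes\id+\id\otimes\diag(\beta,-\beta)$, where $\alpha,\beta\ge0$ and $\alpha\pm\beta$ are integers. The $\lambda$-degrees in $\frg$ are $0$, $\pm2\alpha$ and $\pm\alpha\pm\beta$. The largest is $2$ exactly for
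\[
(\alpha,\beta)=(1,0),\ (\tfrac12,\tfrac32),\ (1,1),\ (0,2).
\]
In the last two cases $\frg_1=0$. The first two are (d) and (e).
\end{proof}

\begin{lemma}\label{le:sigma}
For each $\lambda$ in Example \ref{ex:list}, the maps $\sigma$ listed with it form a set of representatives of the elements of $G$ satisfying \eqref{eq:N}, up to conjugation by the centralizer of $\lambda$ in $G$. In case (e) there is no such element if $\nu=-1$.
\end{lemma}

\begin{proof}
(a) After rescaling $\eta$, we have $\sigma(\xi)=\eta$ and $\sigma(\eta)=\nu\xi$. The restriction of $\sigma$ to $X_0$ is an arbitrary element of $\GL_m\times\GL_{n-2}$ with square $\id$. Its conjugacy class is given by $(a,b)$.

(b) The multiplier $c$ of $\sigma$ satisfies $c^2=1$. The restriction of $\sigma$ to $X_1\oplus X_{-1}$ is determined by the nondegenerate form $B(x,y)=(x,\sigma(y))$ on $X_1$. Since
\[
\bigl(\sigma(x),\sigma^2(y)\bigr)=\nu B(y,x),
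\]
this restriction is a similitude with multiplier $c$ if and only if $B(y,x)=c\nu B(x,y)$. On a plane there is exactly one such form up to equivalence, and $\GL(X_1)$ embeds in the centralizer of $\lambda$. This gives the stated action on $X_{\pm1}$.

On $X_0$ we have $\sigma^2=\id$. If $c=1$, the two eigenspaces are orthogonal and nondegenerate. If $c=-1$, they are totally isotropic, which is possible exactly when $n$ is even. In both cases their dimensions determine the decomposition up to isometry. These dimensions and $c$ are invariant under conjugation.

(c) The argument on $X_{\pm1}$ is the same, and $\sigma$ has determinant $1$ on $X_1\oplus X_{-1}$. A similitude of $X$ with multiplier $c$ lies in $G$ if and only if its determinant is $c^3$. So $\sigma\in G$ means that $\det\sigma\vert_{X_0}=c$, that is, that $\sigma$ preserves both isotropic lines of $X_0$. It acts on them by signs with product $c$. The centralizer $\bC^\times\cdot(\GL(X_1)\times\mathrm{SO}(X_0))$ preserves each line, so the four ordered pairs of signs are not conjugate.

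(d) Write $\sigma=A\otimes D$. By \eqref{eq:N}, $A$ is antidiagonal. After moving a scalar to $D$ and conjugating by a diagonal matrix, $A=J$ and $D^2=\id$. The centralizer consists of the products $A'\otimes D'$ with $A'$ diagonal, and the multiples of $J$ conjugate to $J$ by diagonal matrices are $\pm J$. So $D$ is determined exactly up to conjugation and sign. In dimensions $2$ and $3$ this leaves the two stated classes.

(e) Now $\sigma=A\otimes D$ with both factors antidiagonal, so $\sigma^2$ is a scalar. The $\lambda$-degrees on $X$ are $\pm1,\pm2$, so $\lambda(-1)$ is not a scalar, and $\nu=1$. Conjugation by diagonal matrices brings $\sigma$ to $\pm J\otimes J$, and conjugation by $\diag(1,-1)\otimes\id$ changes the sign.
\end{proof}

These lemmas give the classification.

\begin{theorem}\label{th:main}
Let $\epsilon=\pm1$ and $\nu=-\epsilon$. For each entry of Example \ref{ex:list}, the space $\frg_1$ with the product $xyz=[[x,\sigma(y)],z]$ is an infinite-dimensional proper $K$-simple linearly compact $\epsilon$ Freudenthal-Kantor triple supersystem.

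Conversely, every such supersystem is isomorphic to exactly one of these.
\end{theorem}

\begin{proof}
By Proposition \ref{pr:correspondence}, we must classify the proper reversed gradings of sign $\nu$ on infinite-dimensional simple linearly compact Lie superalgebras. By Lemma \ref{le:classI}, these lie in class I.

Let $R$ be the reductive group generated by $\bC^\times$ and an element $w$, with $wtw^{-1}=t^{-1}$ and $w^2=\nu$. By \eqref{eq:N}, a reversed grading is a rational action of $R$ for which only the $\lambda$-degrees $0,\pm1,\pm2$ occur. Lemma \ref{le:linear} reduces the problem to conjugacy in $G$, which is settled by Lemmas \ref{le:lambda} and \ref{le:sigma}.

The two gradings on $S(1,2)$ are not conjugate, since they have different $\lambda$-degrees on $X$. Finally, the Lie superalgebras in Example \ref{ex:list} are pairwise nonisomorphic (the coincidences in Kac's list are recalled in \cite[Introduction]{CKAut}).
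\end{proof}

\begin{corollary}\label{co:odd}
Let $\nu=\pm1$. The infinite-dimensional proper $K$-simple linearly compact $(\nu,-1)$ Freudenthal-Kantor triple systems are, up to isomorphism:
\begin{itemize}
\item $m+1$ systems for each of $W(m,2)$, $m\ge1$, and $S(m,2)$, $m\ge1$;
\item $k+2$ systems for each of $H(2k,4)$, $k\ge1$, and $K(2k+1,4)$, $k\ge0$;
\item two systems for each of $E(3,6)$ and $E(3,8)$.
\end{itemize}
\end{corollary}

\begin{proof}
These are the purely odd supersystems in Theorem \ref{th:main}. Since $\frg_1\oplus\frg_{-1}$ generates a dense subalgebra, $\frg_1$ is purely odd if and only if $\lambda(-1)$ is the parity automorphism. This can be checked on $X$. It happens in (a) for $n=2$, in (b) for $n=4$, and in (d), and it does not happen in (c) or (e).
\end{proof}

\begin{example}
Let $U=\bC[[t_1,t_2,t_3]]^3$. In the notation of vector calculus, the $(-1,-1)$ system attached to $E(3,6)$ with $D=\id$ is $U$ with the product
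\begin{equation}\label{eq:E36}
xyz=\nabla\det(x,y,z)+(y\cdot\curl z)\,x-(x\cdot\curl z)\,y-(y\cdot\curl x)\,z.
\end{equation}
Indeed, the odd part of $E(3,6)$ is $U\otimes\bC^2$, where a vector field $v$ acts on $U$ by
\[
z\mapsto\nabla(v\cdot z)+(\curl z)\times v-\tfrac12(\divg v)z.
\]
Let $u_\pm$ be the standard basis of $\bC^2$. Up to a nonzero factor, which does not affect the isomorphism class,
\[
[x\otimes u_+,y\otimes u_-]=x\times y+\gamma\,(y\cdot\curl x+x\cdot\curl y)\diag(1,-1)
\]
for a constant $\gamma$ (see \cite{ChengKac}). Also $\sigma(y\otimes u_+)=y\otimes u_-$. Each operator $K(x,z)$ comes from $\frg_2$, so it is the multiplication by a function. This forces $\gamma=-\frac12$, and gives \eqref{eq:E36}, with $K(x,z)=-(x\cdot\curl z+z\cdot\curl x)\,\id$. \qed
\end{example}

\section{Structurable superalgebras and left units}

A linearly compact structurable superalgebra $A\neq0$ is \emph{simple} if it has no closed ideals stable under the superinvolution, other than $0$ and $A$. Its unity $e$ satisfies
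\begin{equation}\label{eq:unit}
\{eex\}=x,\qquad 2\{xee\}+\{exe\}=3x.
\end{equation}
By \cite[Lemma 1.7]{Faulkner94}, any Kantor triple system with an element $e$ satisfying \eqref{eq:unit} arises by \eqref{eq:V} from a structurable algebra with unity $e$. The operations are recovered by
\begin{equation}\label{eq:recover}
\bar x=2x-\{xee\},\qquad xy=\{\bar xey\}-\{\bar x\bar ye\}+\{yex\}
\end{equation}
(see \cite[\S2]{EKO}). Passing to Grassmann envelopes, the same holds for $(-1)$-supersystems with an even element $e$.

By a \emph{unit pair} in $\frg$ we mean a pair of nonzero even elements $e,f$ such that $h=[e,f]$ satisfies $[h,e]=e$ and $[h,f]=-f$, and $\ad h$ is diagonalizable with eigenvalues in $\{0,\pm1,\pm2\}$. The adjoint action of $\langle e,h,f\rangle\cong\frsl_2$ then integrates to an action of $\PGL_2$. Let $\tau$ be the automorphism of $\frg$ given by the involution in $\PGL_2$ that interchanges $e$ and $f$.

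\begin{lemma}\label{le:unitpair}
The isomorphism classes of simple linearly compact structurable superalgebras correspond bijectively to those of simple linearly compact Lie superalgebras with a unit pair. The superalgebra attached to $(\frg,e,f)$ is the eigenspace $\frg_1$ of $\ad h$, with the operations \eqref{eq:recover} for $\{xyz\}=[[x,\tau(y)],z]$. Its superinvolution is nontrivial if and only if $\frg_2\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:recover}, a $K$-ideal $I$ of a structurable superalgebra $A$ satisfies $\bar I=I$ and $IA\subseteq I$, so it is a stable ideal. By \eqref{eq:V}, closed stable ideals are $K$-ideals. Thus $A$ is simple if and only if it is $K$-simple.

In $\frg(A)$, the unity $e$ and $f=\sigma(e)$ form a unit pair that defines the grading, by \eqref{eq:LTS}. The second identity in \eqref{eq:unit} reads
\begin{equation}\label{eq:tau}
-(\ad e)^2\sigma(x)=3x-2(\ad e)(\ad f)x\qquad(x\in\frg_1).
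\end{equation}
As $(\ad e)^2$ is injective on $\frg_{-1}$, this determines $\sigma$ from $e$ and $f$.

By Proposition \ref{pr:correspondence} and \eqref{eq:recover}, it remains to check that $\tau$ satisfies \eqref{eq:tau} for any unit pair. We may assume that $x$ lies in an irreducible submodule of dimension $3$ or $5$. In the first case, identify $x$ with $e\in\frsl_2$. Then $(\ad e)(\ad f)x=x$ and $-(\ad e)^2\tau(x)=x$. In the second case, identify $x$ with $eh\in S^2(\frsl_2)$. Then $\tau(x)=-fh$, $(\ad e)(\ad f)x=3x$ and $-(\ad e)^2\tau(x)=-3x$. So \eqref{eq:tau} holds in both cases. Moreover, $\bar x=x$ in the first case and $\bar x=-x$ in the second, which proves the last assertion.
\end{proof}

\begin{theorem}\label{th:structurable}
Each of the Lie superalgebras
\begin{equation}\label{eq:structurable}
\begin{gathered}
W(m,n),\ S(m,n)\quad(m\ge1,\ n\ge3),\\
H(2k,n)\quad(k\ge1,\ n\ge6),\qquad K(2k+1,n)\quad(k\ge0,\ n\ge6),\qquad E(1,6)
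\end{gathered}
\end{equation}
has exactly one unit pair with $\frg_2\ne0$, up to automorphisms. The attached structurable superalgebras are pairwise nonisomorphic, and any infinite-dimensional simple linearly compact structurable superalgebra with nontrivial superinvolution is isomorphic to one of them.
\end{theorem}

\begin{proof}
Let $\frg$ be infinite-dimensional and simple, with a unit pair such that $\frg_2\ne0$. Together with $\tau$, the pair gives a proper reversed grading, so $\frg$ is in class I. By Lemma \ref{le:linear} we may assume that $\PGL_2$ acts through $G$, and only conjugacy under $G$ matters. The action determines the unit pair, since $\frg$ has trivial center.

The $\lambda$-degrees on $X$ are as in Example \ref{ex:list}. Every irreducible $\PGL_2$-module has a zero weight, so (d) and (e) are excluded. In the other cases the $\lambda$-degrees are $0,\pm1$, and hence
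\begin{equation}\label{eq:XM}
X=(\frsl_2\otimes M)\oplus Y,
\end{equation}
where $\PGL_2$ acts trivially on $M$ and $Y$. The space $M$ is odd, of dimension $1$ in (a) and of dimension $2$ in (b) and (c). Such a decomposition exists exactly for the superalgebras in \eqref{eq:structurable}. In (b) and (c) it is orthogonal, and the form on $\frsl_2\otimes M$ is the product of the Killing form and a nondegenerate symmetric form on $M$.

The action is therefore unique up to conjugation by $\GL_n$ in (a), and by $\mathrm{O}_n$ in (b) and (c). In (c), a reflection of $M$ gives an isometry of determinant $-1$ that commutes with the action, so there is also a single class under $\mathrm{SO}_6$.

Conversely, the differential of each of these actions takes values in $\frsl_n\subseteq\frp_0$ or $\frso_n\subseteq\frp_0$. So the action comes from a unit pair, by Lemma \ref{le:lambda}. Lemma \ref{le:unitpair} finishes the proof.
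\end{proof}

\begin{remark}
The infinite-dimensional simple linearly compact structurable superalgebras with trivial superinvolution are the Jordan superalgebras $JP(m,n)$, $m\ge1$, and $JCK$ of \cite{CKJordan}. Together with Theorem \ref{th:structurable}, this gives the complete list. \qed
\end{remark}

A \emph{left unit} of a supersystem is an even element $e$ with $L(e,e)=\id$. In \cite{EKO}, the Kantor triple systems with a left unit are shown to be the twists $\{x\,\theta(y)\,z\}$ of structurable algebras by automorphisms $\theta$ with $\theta^2=\id$. We can now say which of our supersystems are of this form.

\begin{corollary}
A supersystem in Theorem \ref{th:main} has a left unit if and only if $\epsilon=-1$ and its Lie superalgebra is in \eqref{eq:structurable}.
\end{corollary}

\begin{proof}
If $e$ is a left unit, then $h=[e,\sigma(e)]$ acts as $\id$ on $\frg_1$ and as $\epsilon\,\id$ on $\frg_{-1}$, by \eqref{eq:LTS}. Hence $0=[h,h]=(1+\epsilon)h$. So $\epsilon=-1$, the pair $(e,\sigma(e))$ is a unit pair, and Theorem \ref{th:structurable} applies.

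Conversely, let $\epsilon=-1$, let $\frg$ be in \eqref{eq:structurable}, and take $\sigma$ as in Example \ref{ex:list}. There is a $\sigma$-stable decomposition $X_0=M\oplus Y$ with the dimensions required in \eqref{eq:XM}. In (b) and (c) it can be chosen orthogonal: on the odd part of $X_0$, use an orthonormal basis of eigenvectors if $c=1$, and a hyperbolic one if $c=-1$. Choose the unit pair $(e,f)$, defining the given grading, so that this $M$ is the subspace $h\otimes M$ in \eqref{eq:XM}.

Let $\theta$ act as $\sigma$ on $Y$ and as $\id\otimes(-\sigma\vert_M)$ on $\frsl_2\otimes M$. Then $\theta\in G$, $\theta^2=\id$, and $\theta$ commutes with $\PGL_2$. The maps $\tau\theta$ and $\sigma$ agree on $X_0$, and have the same multiplier in (b) and (c). By the proof of Lemma \ref{le:sigma}, they define isomorphic supersystems. Since $\tau\theta(e)=f$, the element $e$ is a left unit of the first one.
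\end{proof}

\end{document}
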